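\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for threefold automorphisms]{Short proofs of Lo Bianco's theorems on automorphisms of compact K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J30, 14J50, 32Q15}

\begin{abstract}
Lo Bianco proved three theorems about the action of an automorphism of a compact K\"ahler threefold on cohomology. They concern the Jordan blocks when $\lambda_1=1$, the moduli of the eigenvalues on $H^2$, and the Galois conjugates of $\lambda_1$. We prove each of them in at most a page, from classical Hodge theory and linear algebra. No algebraic groups are used, and the cases of multiplicatively dependent and independent dynamical degrees are treated together.
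\end{abstract}

\maketitle

Let $f$ be an automorphism of a compact K\"ahler threefold $X$. Its dynamical degrees $\lambda_1$ and $\lambda_2$ are the spectral radii of $f^*$ on $H^{1,1}(X)$ and on $H^{2,2}(X)$. Lo Bianco \cite{LB19} showed that these two numbers control much of the action of $f$ on $H^2(X,\C)$, however large that space is. We give simpler proofs of his three main theorems.

The first one deals with automorphisms of zero entropy.

\begin{THM}\label{thm:unipotent}
Assume that $\lambda_1=1$ and that $f^*$ has infinite order on $H^*(X,\C)$. Then a power of $f^*$ is unipotent. On $H^2(X,\C)$ the largest Jordan block of $f^*$ is unique, its size $m$ is $3$ or $5$, and the other blocks have size at most $(m+1)/2$. On the whole of $H^*(X,\C)$, the norm of $(f^n)^*$ grows like $cn^{m-1}$, that is, like $cn^2$ or $cn^4$.
\end{THM}

The other two involve the ratios of consecutive dynamical degrees, which form the set
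$$A=\{\lambda_1,\ \lambda_1\inv\lambda_2,\ \lambda_2\inv\}.$$

\begin{THM}\label{thm:moduli}
For each eigenvalue $\lambda$ of $f^*$ on $H^2(X,\C)$ there is an integer $j\geq 0$ such that
$$|\lambda|^{(-2)^j}\in A\cup\{1\},$$
and such that $|\lambda|^{(-2)^i}$ is an eigenvalue of $f^*$ on $H^2(X,\C)$ for $1\leq i\leq j$.
\end{THM}

The arXiv version of \cite{LB19} calls this integer positive, but the value $0$ is intended as well: it is needed for $\lambda=\lambda_1$ when $\lambda_1$ and $\lambda_2$ are multiplicatively independent.

\begin{THM}\label{thm:conjugates}
The number $\lambda_1$ is an algebraic integer, and the modulus of each of its Galois conjugates is one of
$$\lambda_1,\quad \lambda_1\inv\lambda_2,\quad \lambda_2\inv,\quad \sqrt{\lambda_1\inv},\quad \sqrt{\lambda_1\lambda_2\inv},\quad \sqrt{\lambda_2}.$$
\end{THM}

The starting point is the same as in \cite{LB19}. The Hodge index theorem produces non-zero products in $H^4$, and Poincar\'e duality turns them into information on $H^2$. This use of the Hodge index theorem appears earlier in work of Dinh and Sibony \cite{DS04} and of Truong \cite{Tru14}.

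The growth estimate in Theorem \ref{thm:unipotent} has since been extended to all dimensions by Dinh, Lin, Oguiso and Zhang \cite{DLOZ22}, by means of dynamical filtrations. Hu and Jiang \cite{HJ26} and Hu \cite{Hu26} have extended it further, using a Ptolemy inequality applied to perturbations of K\"ahler classes. These results are far more general than ours. For threefolds, we get the bound $m\leq 5$ by squaring one explicit class. The parity of $m$ and the growth on all of $H^*(X,\C)$ both come from a single formula for the volume of the graph of $f^n$.

The main simplification is in Theorems \ref{thm:moduli} and \ref{thm:conjugates}, for which we know of no proof other than the original one. That proof attaches weights to the eigenvalues through the Zariski closure of the group generated by the semisimple part of $f^*$. It bounds the split rank of this group by $2$ and treats ranks $1$ and $2$ separately. For Theorem \ref{thm:conjugates} it then studies the products of rational invariant subspaces in a series of subcases. Here Theorem \ref{thm:moduli} follows from two opposite inequalities, and Theorem \ref{thm:conjugates} follows by applying one Galois automorphism to one relation. We do not reprove the supplementary results of \cite{LB19}, such as the finer list of configurations of conjugates or the study of the mixed case.

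Section \ref{sec:tools} collects the tools. Theorems \ref{thm:unipotent}, \ref{thm:moduli} and \ref{thm:conjugates} are proved in Sections \ref{sec:unipotent}, \ref{sec:moduli} and \ref{sec:conjugates}. No result of \cite{LB19} is assumed.

\section{Notation and main tools}\label{sec:tools}

Everything in this section is standard; we include the short proofs. We write $g=f^*$, $H^i=H^i(X,\C)$ and $H^{p,q}=H^{p,q}(X)$. We fix a K\"ahler form $\omega$ and use the same letter for its class.

\subsection{Basic constraints}

The map $g$ is an automorphism of the ring $H^*$. It preserves the integral lattice, complex conjugation, the Hodge decomposition and the K\"ahler cone. Let $\Lambda$ be the set of its eigenvalues on $H^2$. The characteristic polynomial is monic with integer coefficients, so $\Lambda$ consists of algebraic integers and is stable under $\Gal(\overline\Q/\Q)$.

By Poincar\'e duality, the eigenvalues of $g$ on $H^4$ are the inverses of the elements of $\Lambda$. The same duality between $H^{2,2}$ and $H^{1,1}$ shows that replacing $f$ by $f\inv$ exchanges $\lambda_1$ and $\lambda_2$.

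\subsection{The Hodge index theorem}

Call a class \emph{pure} if it is a non-zero element of $H^{2,0}$, $H^{1,1}$ or $H^{0,2}$. Every $\lambda\in\Lambda$ has a pure eigenvector.

\begin{lemma}\label{lem:hodge}
Let $u$ and $v$ be pure classes.
\begin{enumerate}
\item If $u\wedge\bar u=0$, then $u\in H^{1,1}$.
\item If $u$ and $v$ are linearly independent, then one of $u\wedge\bar u$, $u\wedge\bar v$, $v\wedge\bar v$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hodge--Riemann relations \cite[Chapter 6]{Voi02}, the Hermitian form $\int_X u\wedge\bar v\wedge\omega$ is definite on $H^{2,0}$ and on $H^{0,2}$, and has signature $(1,h^{1,1}-1)$ on $H^{1,1}$. This gives (1). If the three products in (2) vanished, then $u$ and $v$ would span a totally isotropic plane in $H^{1,1}$, which the signature forbids.
\end{proof}

\subsection{Dynamical degrees}

\begin{lemma}\label{lem:annulus}
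We have $\lambda_2\leq\lambda_1^2$. The numbers $\lambda_1$ and $\lambda_2\inv$ belong to $\Lambda$, and
$$\lambda_2\inv\leq|\lambda|\leq\lambda_1\qquad\text{for all }\lambda\in\Lambda.$$
In particular $\lambda_1\geq 1$.
\end{lemma}

\begin{proof}
The hard Lefschetz theorem gives $H^{2,2}=\omega\wedge H^{1,1}$. So the equivariant map $H^{1,1}\otimes H^{1,1}\to H^{2,2}$ is onto, and $\lambda_2\leq\lambda_1^2$.

If a real linear map preserves a closed convex cone with non-empty interior and containing no line, then its spectral radius is an eigenvalue \cite{Bir67}. Applied to the closure of the K\"ahler cone, this gives $\lambda_1\in\Lambda$.

Let $u$ be a pure eigenvector for $\lambda\in\Lambda$. If $u\in H^{1,1}$, then $|\lambda|\leq\lambda_1$ by definition. Otherwise $u\wedge\bar u\in H^{2,2}$ is non-zero, so $|\lambda|^2\leq\lambda_2\leq\lambda_1^2$. The assertions on $\lambda_2\inv$ follow by passing to $f\inv$. Finally $\lambda_1^{-2}\leq\lambda_2\inv\leq\lambda_1$ gives $\lambda_1\geq1$.
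\end{proof}

\subsection{Volumes of graphs}

Estimating an action through the volume of graphs is an idea of Gromov \cite{Gro03}; see \cite{Din05} for finer bounds on each $H^{p,q}$.

\begin{lemma}\label{lem:graph}
Fix a norm on $H^*$. There is a constant $C$ such that, for all $n\in\Z$,
$$\norm{g^n}\leq C\int_X\omega^2\wedge(\omega+g^n\omega+g^{-n}\omega).$$
\end{lemma}

\begin{proof}
Give $X\times X$ the product metric, with projections $p_1,p_2$, and let $\Gamma_n$ be the graph of $f^n$. By Poincar\'e duality, the entries of $g^n$ in a fixed basis have the form
$$\int_X (f^n)^*\alpha\wedge\beta=\int_{\Gamma_n}p_2^*\alpha\wedge p_1^*\beta,$$
where the smooth closed forms $\alpha,\beta$ do not depend on $n$. They are therefore $O(\vol\Gamma_n)$. By Wirtinger's formula and the invariance of $\int_X$ under $g$,
\[
6\vol\Gamma_n=\int_X(\omega+g^n\omega)^3=\int_X\omega^2\wedge(2\omega+3g^n\omega+3g^{-n}\omega).\qedhere
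\]
\end{proof}

\section{The unipotent case: proof of Theorem \ref{thm:unipotent}}\label{sec:unipotent}

In this section $\lambda_1=1$ and $g$ has infinite order.

By Lemma \ref{lem:annulus}, all eigenvalues of $g$ on $H^2$ have modulus $1$. By Lemma \ref{lem:graph}, $\norm{g^n}$ then grows at most polynomially, so all eigenvalues on $H^*$ have modulus at most $1$. Since $g$ preserves a lattice, they are roots of unity by Kronecker's theorem. Choose $r\geq1$ with $g^r$ unipotent, and set
$$N=\tfrac1r\log(g^r).$$
This nilpotent operator is real and preserves the Hodge decomposition. On $H^2$ the Jordan blocks of $N$, $g^r$ and $g$ have the same sizes. Let $k$ be the largest integer such that $N^k\neq0$ on $H^*$. Since $g$ has infinite order, $k\geq1$.

The operator $s=ge^{-N}$ commutes with $N$ and satisfies $s^r=1$. For the operator norm attached to an $s$-invariant norm on $H^*$, we get
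\begin{equation}\label{eq:growth}
\norm{g^n}=\norm{e^{nN}}\sim \frac{\norm{N^k}}{k!}\,n^k\qquad(n\to+\infty).
\end{equation}
Any other norm differs from this one by bounded factors. From now on $n$ runs over the positive multiples of $r$, so that $g^{\pm n}=e^{\pm nN}$.

\subsection{Parity}

The right-hand side of Lemma \ref{lem:graph} is an even polynomial in $n$, since
$$g^n\omega+g^{-n}\omega=2\sum_{\substack{0\leq i\leq k\\ i\text{ even}}}\frac{n^i}{i!}N^i\omega.$$
By \eqref{eq:growth} its degree is at least $k$. Hence $k$ is even and $N^k\omega\neq0$. In particular, the largest Jordan block on $H^2$ has size $m=k+1$.

\subsection{The bound on the largest block}

Consider the real $(1,1)$-classes
$$u_n=k\omega-nN\omega,\qquad v=N^{k-1}\omega.$$
The class $u_n$ is chosen so that the term of degree $k$ cancels in
$$g^nu_n=\sum_{i=0}^{k}(k-i)\frac{n^i}{i!}N^i\omega=\frac{n^{k-1}}{(k-1)!}\,v+O(n^{k-2}).$$
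On the other hand $u_n\wedge u_n=O(n^2)$, so \eqref{eq:growth} gives
$$g^nu_n\wedge g^nu_n=g^n(u_n\wedge u_n)=O(n^{k+2}).$$

Suppose that $k>4$. Then $2k-2>k+2$, and the two estimates force $v\wedge v=0$. Applying $g^n$, we find $(v+nNv)^2=0$ for infinitely many $n$, whence
$$v\wedge v=v\wedge Nv=Nv\wedge Nv=0.$$
But $Nv\neq0$ and $N^2v=0$, so $v$ and $Nv$ are linearly independent real $(1,1)$-classes. This contradicts Lemma \ref{lem:hodge}. Thus $k\in\{2,4\}$ and $m\in\{3,5\}$.

\subsection{The other blocks}

This step follows \cite[\S3]{LB19}. Choose a Jordan basis for $N$ on $H^2$ made of pure classes. Let $u$ and $w$ generate two different blocks, of sizes $k+1$ and $l+1\leq k+1$. Apply Lemma \ref{lem:hodge} to the independent pure classes $N^ku$ and $N^lw$. It shows that at least one of
$$g^n(u\wedge\bar u),\qquad g^n(u\wedge\bar w),\qquad g^n(w\wedge\bar w)$$
is a polynomial in $n$ of degree exactly $2k$, $k+l$ or $2l$, respectively. All three are $O(n^k)$, so $2l\leq k$. This means $l+1\leq(m+1)/2<m$, and Theorem \ref{thm:unipotent} is proved. \qed

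\begin{ex}[{\cite[\S3]{LB19}}]
The bounds are attained on $X=E^3$, with $E$ an elliptic curve. Take a unipotent matrix in $\SL_3(\Z)$, and recall that $H^{1,1}=H^{1,0}\otimes H^{0,1}$. A single Jordan block gives blocks of sizes $5,3,1$ on $H^{1,1}$. Two blocks, of sizes $2$ and $1$, give sizes $3,2,2,1,1$.
\end{ex}

\section{Moduli of eigenvalues: proof of Theorem \ref{thm:moduli}}\label{sec:moduli}

From now on $f$ is arbitrary. We begin with the key lemma of \cite[\S4]{LB19}.

\begin{lemma}\label{lem:pair}
For any two elements $\lambda\neq\mu$ of $\Lambda$, at least one of
$$|\lambda|^{-2},\qquad(\lambda\bar\mu)\inv,\qquad|\mu|^{-2}$$
lies in $\Lambda$.
\end{lemma}

\begin{proof}
Let $u,v$ be pure eigenvectors for $\lambda,\mu$. One of the three products in Lemma \ref{lem:hodge} is non-zero. It is an eigenvector in $H^4$, with eigenvalue $|\lambda|^2$, $\lambda\bar\mu$ or $|\mu|^2$. Now use Poincar\'e duality.
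\end{proof}

We only ever take for $\mu$ one of the two extreme eigenvalues. Lo Bianco makes a comparison of this kind in his rank one case; it turns out that no assumption on the rank is needed. On $H^{1,1}$, part (2) below is Truong's theorem \cite{Tru14} applied to $f\inv$.

\begin{prop}\label{prop:key}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item If $|\lambda|\notin A$, then $|\lambda|^{-2}\in\Lambda$.
\item If $|\lambda|<\lambda_1^{-1/2}$, then $\lambda=\lambda_2\inv$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $|\lambda|\notin A$ and $|\lambda|^{-2}\notin\Lambda$. By Lemma \ref{lem:annulus}, $\lambda_2\inv<|\lambda|<\lambda_1$.

Lemma \ref{lem:pair} with $\mu=\lambda_1$ shows that $(\lambda\lambda_1)\inv$ or $\lambda_1^{-2}$ is in $\Lambda$. The first number has the larger modulus, so in either case
$$(|\lambda|\lambda_1)\inv\geq\lambda_2\inv.$$
Lemma \ref{lem:pair} with $\mu=\lambda_2\inv$ shows that $\lambda\inv\lambda_2$ or $\lambda_2^2$ is in $\Lambda$. The first number has the smaller modulus, so in either case
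$$|\lambda|\inv\lambda_2\leq\lambda_1.$$
Together these give $|\lambda|=\lambda_1\inv\lambda_2\in A$, a contradiction.

(2) If $\lambda\neq\lambda_2\inv$, apply Lemma \ref{lem:pair} with $\mu=\lambda_2\inv$. Since $|\mu|\leq|\lambda|<\lambda_1^{-1/2}$, all three numbers have modulus greater than $\lambda_1$. This contradicts Lemma \ref{lem:annulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Put $t_i=|\lambda|^{(-2)^i}$. As long as $t_0,\ldots,t_i$ all avoid $A\cup\{1\}$, Proposition \ref{prop:key}(1) shows inductively that $t_1,\ldots,t_{i+1}\in\Lambda$. This cannot go on forever, because $\Lambda$ is finite and the $t_i$ are pairwise distinct when $t_0\neq1$. Take for $j$ the first index with $t_j\in A\cup\{1\}$.
\end{proof}

\section{Galois conjugates: proof of Theorem \ref{thm:conjugates}}\label{sec:conjugates}

Since $\lambda_1\in\Lambda$, it is an algebraic integer and all its conjugates lie in $\Lambda$. The theorem is trivial if $\lambda_1=1$, so we assume $\lambda_1>1$. Let $\mu$ be a conjugate of $\lambda_1$, and put
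$$\nu=|\mu|^{-2}.$$
The theorem says exactly that $|\mu|\in A$ or $\nu\in A$. Suppose that neither holds. Two applications of Proposition \ref{prop:key}(1) give
$$\nu\in\Lambda\qquad\text{and}\qquad\nu^{-2}\in\Lambda.$$

Choose $\sigma\in\Gal(\overline\Q/\Q)$ with $\sigma(\mu)=\lambda_1$, and set $x=\sigma(\bar\mu)$ and $y=\sigma(\nu)$. Then $x$ is a conjugate of $\lambda_1$, and the relation $\mu\bar\mu\nu=1$ becomes
\begin{equation}\label{eq:triple}
\lambda_1xy=1.
\end{equation}
Since $y^{-2}\in\Lambda$, we have $|y|\geq\lambda_1^{-1/2}$, and so $|x|\leq\lambda_1^{-1/2}$. By Proposition \ref{prop:key}(2), either $|x|=\lambda_1^{-1/2}$ or $x=\lambda_2\inv$.

\subsection{The case $|x|=\lambda_1^{-1/2}$}

Here $\lambda_1x\bar x=1$, so \eqref{eq:triple} gives $y=\bar x$. Hence $\nu$ is a conjugate of $\lambda_1$.

From $\nu^{-2}\in\Lambda$ we now get $\lambda_1^{-2}\in\Lambda$. By Lemma \ref{lem:annulus} this forces $\lambda_2=\lambda_1^2$, so $A=\{\lambda_1,\lambda_1^{-2}\}$. From $\lambda_1^4\notin\Lambda$ we get $\nu^4\notin\Lambda$. Proposition \ref{prop:key}(1), applied to the eigenvalue $\nu^{-2}$, then shows that $\nu^{-2}\in A$.

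If $\nu^{-2}=\lambda_1^{-2}$, then $\nu=\lambda_1\in A$. If $\nu^{-2}=\lambda_1$, then $\nu^4=\lambda_1^{-2}\in\Lambda$. Both are contradictions.

\subsection{The case $x=\lambda_2\inv$}

Here $\lambda_2\inv$ is a conjugate of $\lambda_1$, and \eqref{eq:triple} gives $y=\lambda_1\inv\lambda_2\in A$. We have $y\neq1$, since otherwise $\nu=1=y\in A$.

Theorem \ref{thm:moduli}, applied to the eigenvalue $y^{-2}$, gives an even integer $p\neq0$ with $y^p\in A\cup\{1\}$. As $y$ is positive and different from $1$, the number $y^p$ is neither $1$ nor $y$. So it is $\lambda_1$ or $\lambda_2\inv$, that is,
\begin{equation}\label{eq:resonance}
\lambda_2^{p}=\lambda_1^{p+1}\qquad\text{or}\qquad\lambda_2^{p+1}=\lambda_1^{p}.
\end{equation}

We conclude with a height comparison, which is also used in \cite[\S5]{LB19}. For a non-zero algebraic number $z$, let $\ell(z)$ be the maximum of $\bigl|\log|z'|\bigr|$ over the conjugates $z'$ of $z$. Conjugate numbers have the same value of $\ell$, and $\ell(z^q)=|q|\,\ell(z)$ for $q\in\Z$. Hence
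$$\ell(\lambda_2)=\ell(\lambda_2\inv)=\ell(\lambda_1)>0.$$
Applying $\ell$ to \eqref{eq:resonance} gives $|p|=|p+1|$, which no integer satisfies. This proves Theorem \ref{thm:conjugates}. \qed

\end{document}
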